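\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{recall}[thm]{Recollection}
\newtheorem{construction}[thm]{Construction}
\newtheorem{eg}[thm]{Example}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nerve}{\mathbf{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
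\newcommand{\calT}{\mathcal{T}}
\DeclareMathOperator{\hocolim}{hocolim}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1}}

\title{Finite complexes as classifying spaces of theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campion, Cousins and Ye identified the Lascar group of a complete first-order theory $T$ with the fundamental group of the classifying space $|\Mod(T)|$, and asked which homotopy types this space can have. We answer their question for finite complexes: a finite CW complex is homotopy equivalent to some $|\Mod(T)|$ if and only if it is connected and its fundamental group is finite. The theory can be taken countable. In particular all spheres of dimension at least two occur. The proof combines a construction of mapping cones by decorated trees with an acyclicity theorem for automorphism groups of saturated structures.
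\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\heading{The space of models.}
Let $T$ be a complete first-order theory, and let $\Mod(T)$ be its category of models and elementary embeddings. The main theorem of Campion, Cousins and Ye \cite{CCY} is an isomorphism
\[\pi_1(|\Mod(T)|)\cong\Gal_L(T).\]
This describes the space $|\Mod(T)|$ up to dimension one. In \cite[Section 6]{CCY} they ask what the whole homotopy type can be.

\heading{Earlier work.}
The spaces $|\Mod(T)|$ computed in \cite{CCY} are all aspherical. Campion and Ye later showed that dense cyclic orders give $\mathbb{CP}^\infty$ \cite{CY26}. They also realized every homotopy type by an abstract elementary class with amalgamation \cite{CY21}. That result has no first-order analogue, since compactness prevents a Lascar group from being countably infinite. A refinement of the theorem of \cite{CCY} to condensed groups, due to Damaj, Haine and Zhang, is announced in \cite{Hai}; it again concerns $\pi_1$. To our knowledge, no noncontractible finite complex was known to be of the form $|\Mod(T)|$ with $T$ complete.

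\heading{The realization theorem.}
We show that, for finite complexes, the Lascar group is the only obstruction.

\begin{thm*}[Theorem \ref{thm:main}]
For a finite CW complex $X$ the following are equivalent.
\begin{enumerate}
\item $X\simeq|\Mod(T)|$ for some complete first-order theory $T$.
\item $X\simeq|\Mod(T)|$ for some countable complete first-order theory $T$.
\item $X$ is connected and $\pi_1(X)$ is finite.
\end{enumerate}
\end{thm*}

\heading{Applications.}
\begin{enumerate}
\item For each $n\ge1$, a connected $n$-type with finitely generated homotopy groups is the $n$-type of some $|\Mod(T)|$ exactly when its fundamental group is finite (Corollary \ref{cor:types}). So finitely many higher homotopy groups, the action of the Lascar group on them, and the $k$-invariants can all be prescribed.
\item Every connected space with finite homotopy groups occurs (Example \ref{eg:finite}).
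\item For $X$ as in the theorem, $H^*(X;\mathbb R)$ is the bounded cohomology ring of a countable group (Corollary \ref{cor:bounded}).
\end{enumerate}

\heading{The method.}
Our theories describe a torsor under a definable group $G$. This device is familiar from \cite{Zie,GN} and appears in \cite[Section 5]{CCY}. We need a group all of whose ultrapowers have the homology of $X$, that is, a uniform version of the Kan--Thurston theorem \cite{KT}. We construct it one cell at a time, alternating two operations. The first replaces a class of finite structures by the automorphism group of its saturated structure, and preserves homology. The second turns a group with some subgroups into a class of decorated trees, and cones off the subgroups. The second operation introduces torsion, which we remove at the end.

Several ingredients have precedents. Generic tuples of automorphisms come from \cite{HHLS,LS}. Acyclicity of various large automorphism groups was proved, by another method, in \cite{HM}. Our amalgamation condition is a weak form of stationary independence \cite{TZ}. The trees are related to the $D$-relations of \cite{AN} and the kaleidoscopic groups of \cite{DMW}, and Proposition \ref{prop:tree} is in the spirit of the aligned chains of \cite{BM}. Ben-Bassat \cite{BB} has recently realized finite simply connected complexes by finite monoids, also by constructing mapping cones; we do not use that result.

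\heading{Questions for Future Work.}
We do not characterize the infinite complexes which occur. For instance, we do not know whether $K(\Z,3)$ does. We also make no attempt to control the model-theoretic complexity of our theories, and it would be interesting to know which finite complexes arise from $\omega$-categorical or NIP theories.

\heading{Overview.}
Section \ref{sec:hty} collects homotopy-theoretic tools. Section \ref{sec:classes} proves the acyclicity theorem, and Section \ref{sec:trees} studies decorated trees. In Section \ref{sec:cells} we combine the two to attach cells. The main theorem is proved in Section \ref{sec:main}, and Section \ref{sec:examples} gives examples and consequences.

\subsection{Set-theoretic conventions}\label{sec:set}
We assume GCH in the proofs, in order to have saturated structures. The realization results are nevertheless theorems of ZFC. Indeed, let $X$ be a countable simplicial set. That $X$ is realized by a countable complete theory means that there are such a theory $T$ and a weak equivalence $X\to\mathrm{Ex}^\infty\nerve\mathcal C_T$, where $\mathcal C_T$ is the Borel category of models of $T$ with universe contained in $\omega$. Here we use that $|\Mod(T)|$ may be computed from countable models \cite[Section 4]{CCY}. The theory and the map are coded by a real. Being a weak equivalence says that every finite lifting problem has a solution up to homotopy, which is $\Pi^1_2$. So the assertion is $\Sigma^1_3$ in a real $x$ coding the given data. It holds in $L[x]$, which satisfies GCH, and hence holds by Shoenfield absoluteness.

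\subsection{Notational conventions}
Simplicial and semi-simplicial sets are identified with their realizations. Forgetting degeneracies does not change the homotopy type. \emph{Equivalence} means weak homotopy equivalence, connected spaces are nonempty, and homology is integral unless stated otherwise. We write $\nerve$ for the nerve and $Y_{hG}$ for homotopy orbits.

A star denotes the ultrapower by an arbitrary ultrafilter, taken degreewise. A statement about $K^*$ is meant for all ultrafilters. This includes the principal ones, for which $K^*=K$.

Throughout, $\pi$ is a finite group. A \emph{$\pi$-map} is a zigzag of $\pi$-equivariant maps whose backward arrows are equivalences of the underlying spaces.

\section{Background in homotopy theory}\label{sec:hty}

\begin{recall}[Cone operators]
A \emph{cone operator} on a nonempty semi-simplicial set $Y$ consists of maps $c:Y_n\to Y_{n+1}$ with $d_0c=\id$ and $d_{i+1}c=cd_i$, and with $d_1c$ constant on vertices. If one exists, $Y$ is contractible. For example, the simplicial set $\Lambda^\bullet$ of all tuples from a nonempty set $\Lambda$ is contractible. So are the semi-simplicial sets of injective tuples from an infinite set, in which each finite subcomplex can be coned off, and of increasing tuples from a nonempty linear order.
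\end{recall}

\begin{fact}[{\cite[VII.7]{Bro}, \cite{Arm}}]\label{fact:borel}
Let $G$ act on a semi-simplicial set $Y$, with acyclic stabilizers of simplices. Then $Y_{hG}\to Y/G$ is an isomorphism on homology with any local coefficients on $Y/G$. If $Y$ is contractible, then $G\to\pi_1(Y/G)$ is onto, and its kernel is generated by the vertex stabilizers.
\end{fact}

\begin{fact}[\cite{Ser}]\label{fact:serre}
If a map of simply connected spaces with finitely generated homology groups is a rational homology equivalence, then its homotopy fiber is connected and has finite homotopy groups.
\end{fact}

\begin{fact}[{\cite[I.10]{GJ}}]\label{fact:minimal}
Every map to a connected simplicial set $K$ is equivalent to a minimal Kan fibration $E\to K$, and such a fibration is trivial over each simplex. If the fiber is connected and has finite homotopy groups, then it has one vertex and is finite in each degree.
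\end{fact}

\begin{Def}
Let $P$ be a finite poset and $(X_p)_{p\in P}$ a diagram of connected spaces, with a cocone to a connected $\pi$-space $X_\top$. We write $I_P(X)$ for the homotopy pushout of $\pi$-spaces
\[X_\top\longleftarrow\pi\times\hocolim_PX\longrightarrow\pi\times|P|.\]
\end{Def}

\begin{lem}\label{lem:I}\leavevmode
\begin{enumerate}
\item The map $\pi_1(X_\top)\to\pi_1(I_P(X))$ is onto, and it kills the image of every $\pi_1(X_p)$.
\item Let $\calF$ be the poset of nonempty chains in $P$, under reverse inclusion. Then $I_\calF(X\circ\min)\to I_P(X)$ is an equivalence.
\item For each minimal $m\in P$, let $X_m\to Q_m$ be a cofibration into a contractible space. Form $X'_p$ from $X_p$ by attaching $Q_m$ along $X_m$ for every minimal $m\le p$. Form $X'_\top$ from $X_\top$ by attaching every $\pi\times Q_m$. Let $P'$ be the set of nonminimal elements. Then the maps $I_P(X)\to I_P(X')\leftarrow I_{P'}(X')$ are equivalences.
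\end{enumerate}
\end{lem}
\begin{proof}
(1) The map $\hocolim_PX\to|P|$ is bijective on $\pi_0$ and onto on $\pi_1$. So, up to homotopy, $I_P(X)$ is obtained from $X_\top$ by attaching cells of dimension at least two. Each $X_p$ maps to a point of $|P|$.

(2) The chains with minimum at least $p$ form the subdivision of the contractible poset $P_{\ge p}$. Thus $\min$ is homotopy cofinal.

(3) The diagram $p\mapsto\coprod_{m\le p}X_m$ has homotopy colimit $\coprod_mX_m$, and likewise for the $Q_m$. So $\pi\times\hocolim_PX'$ and $X'_\top$ arise from $\pi\times\hocolim_PX$ and $X_\top$ by the same attachments. This gives the first equivalence. Next, $\hocolim_PX'$ is obtained from $\hocolim_{P'}X'$ by attaching $Q_m\times|P_{\ge m}|$ along $Q_m\times|P_{>m}|$. Since $Q_m$ is contractible, these are, up to equivalence, the attachments which produce $|P|$ from $|P'|$. This gives the second.
\end{proof}

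\section{Saturated structures and their automorphisms}\label{sec:classes}

\begin{Def}[Classes]
A \emph{class} $K$ assigns a set $K(A)$ to each nonempty finite set $A$, contravariantly in injections. A \emph{$K$-structure} on a set $N$ is a compatible choice of elements of $K(A)$ for the nonempty finite $A\subseteq N$. We call these elements \emph{types}, and an \emph{embedding} is an injection preserving them. The class is \emph{symmetric} if it is contravariant in all maps of nonempty finite sets. It is then also regarded as a simplicial set, with $K_n=K(\{0,\dots,n\})$.
\end{Def}

\begin{Def}[Invariant amalgamation]
A class $K$ has \emph{invariant amalgamation} if the following holds for every group $\Gamma$. In the category of $K$-structures with $\Gamma$-action and equivariant embeddings, a span $N_1\leftarrow B\to N_2$ has a cocone whenever $\Gamma$ fixes a point of $B$. We call $K$ a \emph{J\'onsson class} if moreover it has an infinite structure and any two one-point structures embed in a common structure.
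\end{Def}

If $K$ is symmetric, we may pull the cocone back to the set $N_1\amalg_BN_2$, and so assume that amalgams are disjoint.

\begin{recall}[Saturation]
Let $K$ be a J\'onsson class, and let $\kappa$ be an uncountable regular cardinal larger than all $|K(A)|$. Call a set \emph{small} if it has size less than $\kappa$. Since $\kappa^{<\kappa}=\kappa$, the usual construction \cite{Jon} gives a $K$-structure $M$ of size at most $\kappa$ such that, for small $B\subseteq N$, every embedding $B\to M$ extends to $N$. We say that $M$ is \emph{saturated} at $\kappa$. It is infinite and unique up to isomorphism. It is also \emph{homogeneous}: isomorphisms between small substructures extend to automorphisms.
\end{recall}

\begin{thm}\label{thm:acyclic}
Consider the groups $\Aut(M/B)$, where $M$ is saturated for some J\'onsson class and $B\subseteq M$ is small and nonempty.
\begin{enumerate}
\item Every ultraproduct of such groups is acyclic.
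\item $\Aut(M/B)$ has a conjugacy class $\Gen_B$ with the following properties. Every element of $\Aut(M/B)$ is a product of two members of $\Gen_B$. There is an infinite sequence $(x_i)$ in $\Aut(M/B)$ with $x_i^{-1}x_j\in\Gen_B$ for $i<j$. Finally, $\Gen_B$ meets $\Aut(M/B')$ for every small $B'\supseteq B$.
\end{enumerate}
\end{thm}
\begin{proof}
For a countable group $\Gamma$, a \emph{$\Gamma$-structure} will mean a $K$-structure containing $B$, with an action of $\Gamma$ fixing $B$ pointwise. These have amalgamation and an initial object. So there is a saturated $\Gamma$-structure $M_\Gamma$, which is unique and homogeneous. Let $G_\Gamma$ be its group of equivariant automorphisms over $B$. For trivial $\Gamma$ this is $\Aut(M/B)$.

A tuple $\bar g\in G_\Gamma^n$ makes $M_\Gamma$ into a $(\Gamma\times F_n)$-structure, where $F_n$ is the free group. Call $\bar g$ \emph{generic} if this structure is saturated. The empty tuple is generic, and genericity is invariant under automorphisms of $F_n$. By uniqueness, any two generic $n$-tuples are conjugate, and their centralizers are isomorphic to $G_{\Gamma\times F_n}$.

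\heading{Claim.} \emph{Given generic tuples $\bar g^1,\dots,\bar g^k$ and $c_1,\dots,c_k\in G_\Gamma$, there is $h\in G_\Gamma$ such that every $(\bar g^i,c_ih)$ is generic.}

We build $h$ as the union of a $\kappa$-chain of isomorphisms between small $\Gamma$-substructures. Let $n_i$ be the length of $\bar g^i$. A \emph{task} consists of an index $i$ and an extension $N\subseteq N'$ of small $(\Gamma\times F_{n_i+1})$-structures, where the $(\Gamma\times F_{n_i})$-reduct of $N$ is a substructure of $(M_\Gamma,\bar g^i)$. List the tasks, up to isomorphism over $N$, in a sequence of length $\kappa$. Also list $M_\Gamma$ as $(a_\alpha)_{\alpha<\kappa}$.

At stage $\alpha$, extend the current partial map $h$ to some $\tilde h\in G_\Gamma$. Choose a small set $C$ containing $N$, the domain of $h$, $a_\alpha$ and $\tilde h^{-1}a_\alpha$, and invariant under the group generated by $\Gamma$, $\bar g^i$ and $c_i\tilde h$. Replace $h$ by $\tilde h|_C$. If $N$ is not a substructure of $(C,\bar g^i,c_ih)$, the stage is over. Otherwise amalgamate $C$ and $N'$ over $N$, obtaining a small structure $C'$. As $\bar g^i$ is generic, the $(\Gamma\times F_{n_i})$-reduct of $C'$ embeds in $(M_\Gamma,\bar g^i)$ over $C$. Extend $h$ so that $c_ih$ acts on the image as the last generator acts on $C'$. The resulting $h$ is an automorphism which solves every task that applies to it. This proves the Claim.

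\medskip
In particular, every generic tuple extends to a longer one. By conjugacy and invariance under permutations, subtuples of generic tuples are therefore generic. It follows that
\[Y_n=\{(x_0,\dots,x_n)\in G_\Gamma^{n+1}:(x_0^{-1}x_1,\dots,x_0^{-1}x_n)\text{ is generic}\}\]
defines a semi-simplicial set. By the Claim, any finitely many simplices can be extended by a common last vertex. The group $G_\Gamma\times G_\Gamma$ acts by $(a,b)x=axb^{-1}$. It is transitive on $Y_n$, with stabilizer isomorphic to $G_{\Gamma\times F_n}$, and the stabilizer of the vertex $1$ is the diagonal.

Now take any family of pairs $(M,B)$ and an ultrafilter on its index set, and write $G_\Gamma^*$ and $Y^*$ for the ultraproducts. The properties in the last paragraph are first-order. So they hold for $Y^*$, which is therefore acyclic. Let $k\ge1$, and suppose that $H_q(G^*_\Gamma)=0$ for all $\Gamma$ and all $0<q<k$. Consider the spectral sequence of the action,
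\[E^1_{n,q}=H_q(G^*_{\Gamma\times F_n})\Longrightarrow H_{n+q}(G_\Gamma^*\times G_\Gamma^*).\]
The row $q=0$ has $\Z$ in each degree, with differentials alternately zero and the identity. So it is exact in positive degrees. The rows $0<q<k$ vanish. Hence the diagonal induces a surjection $H_k(G^*_\Gamma)\to H_k(G^*_\Gamma\times G^*_\Gamma)$. The two projections map the latter group onto $H_k(G^*_\Gamma)^2$. Thus the diagonal map of the abelian group $H_k(G_\Gamma^*)$ is onto, and this group is zero. Part (1) follows by induction.

For (2), let $\Gen_B$ be the set of generic elements for trivial $\Gamma$. Given $g$, choose $h$ with $h$ and $gh$ generic; then $g=(gh)h^{-1}$. The sequence is obtained by applying the Claim repeatedly. A generic element fixes pointwise a copy of $B'$ over $B$, so by homogeneity some conjugate of it fixes $B'$.
\end{proof}

\section{Decorated trees}\label{sec:trees}

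\subsection{The construction}

\begin{construction}\label{con:tree}
A \emph{tree datum} consists of a connected groupoid $\calG$, a finite family of objects $\omega_m$ with subgroups $H_m\le\Aut_\calG(\omega_m)$, and a class $L$. It defines a symmetric class $\calT$. An element of $\calT(A)$ is given by the following.
\begin{enumerate}
\item A finite tree, each of whose vertices is \emph{plain} or \emph{special}, and a map from $A$ to the plain vertices. The vertices in its image are \emph{marked}, and every vertex of valence at most two must be marked. Removing the special vertices from the realization of the tree leaves components which we call \emph{regions}.
\item For each region, an object of $\calG$. For each $a\in A$, a morphism $p_a$ whose source is the object of the region containing $a$.
\item For each special vertex, with set $D$ of incident edges, the following \emph{local data}: an index $m$, an $L$-structure on $D$, and morphisms $h_{de}:\omega_m\to o_d$ for distinct $d,e\in D$. Here $o_d$ is the object of the region containing $d$, and the coset $h_{de}H_m$ must be independent of $e$.
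\end{enumerate}
We identify data which differ by an isomorphism of trees or by \emph{gauge changes}. A gauge change along $g:o\to o'$ replaces the object $o$ of one region by $o'$, and the morphisms $p_a$, $h_{de}$ at that region by $p_ag^{-1}$, $gh_{de}$. Note that the data have no nontrivial automorphisms.

To pull back along $A'\to A$, restrict to the convex hull of the image of $A'$ and erase the unmarked vertices of valence two. When a special vertex with remaining edges $d,e$ is erased, change gauge so that $h_{de}=h_{ed}$ and merge the two regions.
\end{construction}

The construction is functorial in the datum. It commutes with ultrapowers, because there are only finitely many marked trees on each $A$. We use it in two cases only.
\begin{itemize}
\item[(A)] $\calG$ is trivial, there is one index $m$, and $L$ is a possibly empty class with invariant amalgamation. We write $\calT(L)$.
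\item[(B)] Each $L(A)$ is a point. We write $\calT(\calG;(H_m))$.
\end{itemize}

\subsection{Amalgamation}

A \emph{meet-tree} is a poset with a least element and binary meets, in which the predecessors of each element form a chain. A \emph{branch} at $v$ is a class of the equivalence relation $x\wedge y>v$ on the elements above $v$.

Let $N$ be a $\calT$-structure and $r\in N$. Root the tree of each finite $A\ni r$ at the vertex marked by $r$. At a special vertex, write $d_0$ for the edge towards the root. There is a unique gauge in which $p_r=\id$ and $h_{d_0e}=h_{ed_0}$ at all special vertices, and restriction preserves this gauge. Passing to the union over $A$, we see that a $\calT$-structure on $N$ amounts to the following \emph{normal form}:
\begin{itemize}
\item a meet-tree $V$, and a map $N\to V$ which sends $r$ to the least element and whose image generates $V$ under meets;
\item an object $o$, and morphisms $p_a$ with source $o$ such that $p_r=\id$;
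\item a set of unmarked special vertices, each with local data on the set consisting of $d_0$ and its branches, where all $o_d$ equal $o$ and $h_{d_0e}=h_{ed_0}$.
\end{itemize}

\begin{prop}\label{prop:jonsson}
In cases \textup{(A)} and \textup{(B)}, $\calT$ is a J\'onsson class.
\end{prop}
\begin{proof}
Since $\calG$ is connected, any family of one-point structures can be placed at a single vertex. It remains to amalgamate an equivariant span $N_1\supseteq B\subseteq N_2$ with a fixed point $r\in B$. Let $V_1\supseteq V_0\subseteq V_2$ be the meet-trees of the normal forms at $r$. For $x\in V_i$ put $C(x)=\{b\in V_0:b\ge x\}$, and call $x$ \emph{supported} if $C(x)\ne\emptyset$.

Suppose that there is no greatest supported vertex below $x$. Then the elements $x\wedge b$, for $b\in V_0$, have no maximum. Whenever $x\wedge b<x\wedge b'$ we have $x\wedge b=b\wedge b'$. So these elements form a maximal chain of $V_0$ with no greatest element. Adjoin a plain supremum for every such chain to all three trees. Now each $V_i$ consists of its supported part, together with branches at supported vertices which contain no supported vertex.

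The sets $C(x)$ are upward closed and closed under meets in $V_0$, so any two are nested or disjoint. Order the union of the two supported parts as follows. Put $x<y$ if $C(x)\supsetneq C(y)$. Among the vertices with a given value of $C$, put first those of $V_1\setminus V_0$, then those of $V_2\setminus V_0$, each in their given linear order, and last the vertex of $V_0$ if there is one. If $C(x)$ and $C(y)$ are disjoint, then $x$ and $y$ have meet $b\wedge b'$, for any $b\in C(x)$ and $b'\in C(y)$. So we obtain a meet-tree in which both supported parts embed. Reattach the unsupported branches, keeping them separate. Everything so far is canonical, and hence equivariant.

The branches at a vertex of $V_i\setminus V_0$ have not changed. Indeed, if the vertex is supported, then it has exactly one branch containing supported vertices, both before and after. Such a vertex keeps its local data. At a special vertex $v\in V_0$, the set of branches is the disjoint amalgam of those in $V_1$ and $V_2$, and we must amalgamate the local data.

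In case (B), put $h_{ee'}=h_{ed_0}$ for each new pair $(e,e')$. In case (A), amalgamate the $L$-structures invariantly under the stabilizer of $v$, which fixes $d_0$. Do this for one $v$ in each orbit and transport the result. The amalgam of $L$-structures may identify an unsupported branch of $V_1$ with one of $V_2$. In that event, join the two at a new plain vertex just above $v$.

Finally, keep the morphisms $p_a$ and pass to the meet-tree generated by the marked vertices. This is the normal form of an invariant amalgam.
\end{proof}

\begin{lem}\label{lem:split}
Suppose, in case \textup{(A)} or \textup{(B)}, that $\calG$ has one object and that $\pi$ acts on the tree datum. Then $\pi$ acts on any saturated $\calT$-structure $M$ so that the type maps $M^A\to\calT(A)$ are equivariant.
\end{lem}
\begin{proof}
Pointed structures have a natural wedge, obtained by identifying the base points and the roots of their normal forms. Take a saturated $N$ and $r\in N$. For $\gamma\in\pi$ let $N_\gamma$ be a copy of $N$ with all types translated by $\gamma$; it is again saturated. The wedge $M$ of the $N_\gamma$ has an action as required, and it suffices to show that $M$ is saturated.

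Let $B'$ be a small extension of $B\subseteq M$. By amalgamation we may assume that $r\in B$. Each branch at the root of $B'$ meets at most one of the sets $B\cap N_\gamma$. So $B'$ is a wedge of extensions of the structures $B\cap N_\gamma$, and we embed these in the $N_\gamma$ separately.
\end{proof}

\subsection{The homotopy type}

We compare $\calT$ with a symmetric class $Q$ which describes a single special vertex, of any positive valence. An element of $Q(A)$ consists of
\begin{itemize}
\item a partition $D$ of $A$, an index $m$, and an $L$-structure on $D$;
\item for each block $d$, an object $o_d$ and morphisms $p_a$ with source $o_d$, for $a\in d$;
\item for each block $d$, a coset $h_dH_m\subseteq\calG(\omega_m,o_d)$, and elements $h_{de}$ of this coset for the blocks $e\ne d$.
\end{itemize}
These are taken up to gauge change at each block, and pullback discards empty blocks. Let $Q^k\subseteq Q$ be the part with at most $k$ blocks. An element of $\nerve\calG(A)$ is a family $(p_a)$ with a common source, up to gauge. So merging two blocks as in Construction \ref{con:tree} defines a map $Q^2\to\nerve\calG$. Put
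\[S=\nerve\calG\cup_{Q^2}Q.\]

\begin{prop}\label{prop:tree}
There are maps $\calT\leftarrow\calT^\circ\to S$, natural in the tree datum. The first is a homology equivalence which is onto on $\pi_1$, and the second is an equivalence.
\end{prop}
\begin{proof}
Call a vertex a \emph{node} if its valence is at least three, and an \emph{end} if its valence is one. Let $\calT^\circ$ consist of the trees with no node, and those whose only node is special. It contains all vertices and edges of $\calT$, which gives the assertion about $\pi_1$.

\heading{The first map.}
Let $\calT^k$ be the union of $\calT^\circ$ and the trees with at most $k$ ends, so that $\calT^2=\calT^\circ$. We show that $H_*(\calT^k,\calT^{k-1})=0$ for $k\ge3$. The unnormalized relative chain complex has as basis the simplices $w$ with $k$ ends which have a plain node or two special nodes. We have
\[k-2=\sum_{\text{nodes }v}(\operatorname{valence}(v)-2).\]
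So a face of $w$ has $k$ ends exactly when it retains every node, with its full valence.

A \emph{position} in $w$ is either a plain node, or an ordered pair $(v,v')$ of distinct special nodes. In the second case we think of it as the midpoint of the edge at $v$ which points towards $v'$. A \emph{site} is a position together with a morphism whose source is the object of its region. The set $\Xi(w)$ of sites is nonempty, and is canonically identified with $\Xi(w')$ for each face $w'$ with $k$ ends.

For $\xi\in\Xi(w)$, form $c_\xi w$ by adding a new first element at the position of $\xi$, with the morphism of $\xi$. In the second case this creates a plain vertex. Clearly $d_0c_\xi w=w$. If $d_iw$ has $k$ ends, then $d_{i+1}c_\xi w=c_\xi d_iw$. Conversely, suppose that $d_{i+1}c_\xi w$ has $k$ ends. Then the new element lies at one of its nodes or between two of them. Deleting that element does not change the hull, so $d_iw$ has $k$ ends.

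Consider the double complex with basis the tuples $(w,\xi_0,\dots,\xi_j)$, where $\xi_i\in\Xi(w)$. In the $j$ direction it resolves the relative chain complex, since $\Xi(w)^\bullet$ is contractible. For fixed $j$, it is contracted by $c_{\xi_0}$. Hence the relative homology vanishes.

\heading{The second map.}
The trees without nodes form $\nerve\calG\times(O/\pm)$, where $O(A)$ is the set of linear preorders on $A$ and $\pm$ acts by reversal. Adding a new least element is a cone operator on $O$, and the fixed subcomplex of the reversal is a point. By the equivariant Whitehead theorem, $O/\pm$ is contractible.

Let $\tilde Q$ be $Q$ with, in addition, a linear preorder on each block. Reading the blocks as the legs of a tree gives
\[\calT^\circ=\bigl(\nerve\calG\times(O/\pm)\bigr)\cup_{\tilde Q^2}\tilde Q.\]
The projection $\tilde Q\to Q$ has a section given by the trivial preorders. Given a simplex of $\tilde Q\times\Delta^1$, make the elements labelled $0$ tied and least in each block. This is a deformation onto the section, and it preserves $\tilde Q^2$. So forgetting the preorders is an equivalence on all three terms of the homotopy pushout.
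\end{proof}

In case (A) we write $\hat L$ for $Q$. Thus $\hat L(A)$ is the set of partitions of $A$ with an $L$-structure on the set of blocks, and
\[S=\hat L/\hat L^2,\]
which is a point if $L$ is empty. In case (B), $Q$ is a disjoint union of classes $Q_m$. We put
\[S'=\nerve\calG\cup_{Q^1}Q.\]
Here $Q^1_m$ is the nerve of the groupoid of pairs $(o,hH_m)$, which is a model of $BH_m$. The next lemma says that $S'$ is the result of coning off the subgroups $H_m$, and that $S$ differs from it only by torsion.

\begin{lem}\label{lem:cone}
In case \textup{(B)} each $Q_m$ is contractible. The map $S'\to S$ is onto on $\pi_1$, and its relative homology in degree $n$ is naturally $\bigoplus_m\tilde H_{n-1}(B\Z/2)$.
\end{lem}
\begin{proof}
Let $Q_m^{\langle j\rangle}$ be $Q_m$ with chosen elements $h_d^0,\dots,h_d^j$ of each coset $h_dH_m$. As $j$ varies this is a simplicial resolution of $Q_m$, since the fiber over a simplex is $(\prod_dh_dH_m)^\bullet$. Each $Q_m^{\langle j\rangle}$ has a cone operator. It adds a singleton block $x$ with $o_x=\omega_m$, takes $p_x$, $h^i_x$ and $h_{xd}$ to be identities, and puts $h_{dx}=h_d^0$. So $Q_m$ is contractible.

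A simplex with two blocks $d,e$ has a unique gauge with $h_{de}=h_{ed}=\id$. Let $\Lambda$ be the set of morphisms with source $\omega_m$. Partitions into at most two blocks form the simplicial set $\nerve(\Z/2)$, so
\[Q_m^2=Q^1_m\cup_{\Lambda^\bullet}\bigl(\Lambda^\bullet\times\nerve(\Z/2)\bigr).\]
Hence $H_*(Q^2_m,Q^1_m)=\tilde H_*(B\Z/2)$. The homology statement now follows by excision from the exact sequence of the triple $(Q,Q^2,Q^1)$. Since the $Q_m^2$ are connected, van Kampen's theorem shows that already $\nerve\calG\to S$ is onto on $\pi_1$.
\end{proof}

\section{Attaching cells}\label{sec:cells}

\begin{Def}
A \emph{$\pi$-tree class} is a class $K$ of the form (A) or (B), with an action of $\pi$ on its datum, such that $\calG$ has one object and $K^*$ is always simply connected. Note that $K$ has a single vertex. It is \emph{tame} if its homology groups are finitely generated and $K\to K^*$ is always a homology equivalence.

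A \emph{system} is a diagram $(K_p)$ of symmetric J\'onsson classes on a finite poset $P$, with a cocone to a $\pi$-tree class $K_\top$. It is \emph{tame} if $I_P(K)$ has finitely generated homology groups and $I_P(K)\to I_P(K^*)$ is always a homology equivalence.
\end{Def}

No tameness is required of the individual members of a tame system.

\begin{prop}\label{prop:system}
For every tame system there are a tame $\pi$-tree class $K'$ and a $\pi$-map $I_P(K)\to K'$ which is a rational homology equivalence.
\end{prop}
\begin{proof}
We induct on the largest size of a chain in $P$. If $P$ is empty, take $K'=K_\top$. Otherwise let $\calF$ be the poset of nonempty chains of $P$, under reverse inclusion.

\heading{From classes to groups.}
Choose sufficiently large regular cardinals $\kappa_p$, strictly increasing along $P\cup\{\top\}$. Let $M$ be the $K_\top$-structure saturated at $\kappa_\top$, and let $G=\Aut(M)$. By Lemma \ref{lem:split}, $\pi$ acts on $M$, and hence on $G$ by conjugation.

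For $f=(p_0<\dots<p_k)$, let $\Omega_f$ be the set of chains
\[M_{p_0}\subseteq\dots\subseteq M_{p_k}\subseteq M\]
of the following kind. Each $M_p$ carries a $K_p$-structure saturated at $\kappa_p$. For $p<q$ in $f\cup\{\top\}$, its image under $K_p\to K_q$ is the structure induced from $M_q$, where $M_\top=M$. By saturation, uniqueness and homogeneity, $\Omega_f$ is a nonempty transitive $G$-set. Let $\calG_f$ be its action groupoid, and let $\calG_\top=G$. Forgetting terms of a chain makes this a diagram on $\calF$ with a cocone.

Let $Y_f$ be the semi-simplicial $G$-set whose simplices are a chain in $\Omega_f$ together with an injective tuple from $M_{p_0}$. Let $Y_\top$ consist of the injective tuples from $M$. Then $Y_f\to\Omega_f$ has contractible fibers, and $Y_f/G=K_{\min f}$. Restrict the stabilizer of a simplex successively to $M_{p_k},\dots,M_{p_0}$. By homogeneity, this exhibits it as an iterated extension of $k+2$ groups of the kind in Theorem \ref{thm:acyclic}. So all stabilizers for the action of $G^*$ on $Y_f^*$ are acyclic. The same applies at $\top$. By Fact \ref{fact:borel} and Lemma \ref{lem:I}(2), we obtain equivariant homology equivalences
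\begin{equation}\label{eq:groups}
I_\calF(\nerve\calG^*)\longleftarrow I_\calF(Y^*_{hG^*})\longrightarrow I_P(K^*),
\end{equation}
of which the first is an equivalence.

Let $H$ be the stabilizer of any chain. We claim that $H^*$ normally generates $G^*$. Since $K_\top^*$ is simply connected and has one vertex, Fact \ref{fact:borel} shows that $G^*$ is normally generated by $\Aut(M/a)^*$, for any $a\in M$. Take $a\in M_{p_k}$. By Theorem \ref{thm:acyclic}(2), every element of $\Aut(M/a)$ is a product of two conjugates of elements of $\Aut(M/M_{p_k})\le H$. This passes to ultrapowers and proves the claim. By Lemma \ref{lem:I}(1), the spaces in \eqref{eq:groups} are simply connected. So both maps are equivalences.

\heading{From groups to classes.}
For each minimal $m\in\calF$, choose $\omega_m\in\Omega_m$ and let $H_m$ be its stabilizer. For $f\ge m$, regard $H_m$ as a group of automorphisms of the image of $\omega_m$ in $\calG_f$. Put
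\[J_f=\calT\bigl(\calG_f;(H_m)_{m\le f}\bigr),\qquad J_\top=\calT\bigl(G;(\gamma H_m\gamma^{-1})_{(\gamma,m)}\bigr),\]
where $\gamma$ ranges over $\pi$. Let $S_f$, $S'_f$ and $J_f^\circ$ be the associated spaces of Section \ref{sec:trees}. The class $Q_m$ does not depend on $f$, because a morphism of $\calG_f$ with given source is just an element of $G$. Moreover $Q_m^1=\nerve\calG_m$. So $S'$ is obtained from $\nerve\calG$ as in Lemma \ref{lem:I}(3). Writing $\calF'$ for the nonminimal elements of $\calF$, we have equivariant maps
\begin{align*}
I_\calF(\nerve\calG)&\to I_\calF(S')\leftarrow I_{\calF'}(S')\\
&\xrightarrow{u}I_{\calF'}(S)\leftarrow I_{\calF'}(J^\circ)\to I_{\calF'}(J).
\end{align*}
By the claim, $S'_\top$ is simply connected. Hence so are $S_\top$, $J_\top^\circ$, $J_\top$ and all the displayed spaces. By Lemma \ref{lem:I}(3) and Proposition \ref{prop:tree}, every map other than $u$ is an equivalence. All this applies equally to the ultrapowers, compatibly with the diagonal maps. In particular $J_\top$ is a $\pi$-tree class, and $J$ is a system on $\calF'$ by Proposition \ref{prop:jonsson}.

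By Lemma \ref{lem:cone}, the relative homology of each $S'_f\to S_f$, including $f=\top$, is finite in each degree and is unchanged by passing to ultrapowers. Since $\calF'$ is finite, the same holds for $u$. Together with \eqref{eq:groups} and the five lemma, this shows that the system $J$ is tame. It also gives a $\pi$-map $I_P(K)\to I_{\calF'}(J)$ which is a rational homology equivalence. The longest chains of $\calF'$ are shorter than those of $P$, so the inductive hypothesis applies.
\end{proof}

\begin{prop}\label{prop:cell}
Let $K$ be a tame $\pi$-tree class, and let $\alpha:S^n\to K$ with $n\ge2$. There are a tame $\pi$-tree class $K'$ and a $\pi$-map
\[K\cup_\alpha(\pi\times D^{n+1})\to K'\]
which is a rational homology equivalence.
\end{prop}
\begin{proof}
Represent $\alpha$ by a semi-simplicial map $Z\to K$, where $Z$ is an ordered triangulation of $S^n$. Construction (A) collapses all edges. To compensate, we first enlarge $Z$, without changing its homology, so that it covers all edges of $K$.

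\heading{Enlarging the sphere.}
Each edge of $K$ is a null-homotopic loop. So it is the boundary of a van Kampen diagram, which is a finite contractible semi-simplicial $2$-complex mapping to $K$. These diagrams can be chosen of bounded size. Otherwise an ultraproduct of edges requiring larger and larger diagrams would be a nontrivial loop in $K^*$.

Identify all the vertices of $Z$, and add one loop for each edge of $K$. Let $\calE_0$ consist of these loops and the edges of a spanning tree of $Z$. Given $\calE_j$, choose for each $e\in\calE_j$ a diagram $D_e$ for its image in $K$, of the bounded size above, and a spanning tree of $D_e$. Identify the vertices of $D_e$ and attach it along $e$. Let $\calE_{j+1}$ consist of the edges of these spanning trees. The union is a semi-simplicial set $W$ with one vertex, with maps $Z\to W\to K$. Let $\Theta$ be the set of new triangles, and let $U\subseteq W$ be the union of all the attached diagrams.

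We claim that $\partial:\Z\Theta\to\Z U_1$ is bijective. Given a nonzero chain, take the least $j$ for which it involves some $D_e$ with $e\in\calE_j$. Since $D_e$ is contractible, the part of the chain in $D_e$ has nonzero boundary on some edge outside the spanning tree. Such an edge lies in no other diagram of generation at least $j$. This proves injectivity. Each $e\in\calE_j$ bounds in $D_e$, and each edge of $D_e$ is homologous there to a combination of edges in $\calE_{j+1}$. This proves surjectivity.

The argument also shows that $\partial^{-1}$ takes each edge to a sum of boundedly many signed triangles. So the bijectivity passes to ultrapowers, and $U^*$ is acyclic. Now $W^*/U^*$ is $Z$ modulo its spanning tree. Hence $Z\to W^*$ is a homology equivalence.

\heading{The class at the top.}
Let $L(A)$ be the set of $K$-structures on $A$ equipped with a tournament on $A$ and a label on each arrow $a\to b$. A label is a pair $(\gamma,e)\in\pi\times W_1$ such that $\gamma$ takes the image of $e$ in $K$ to the type of $(a,b)$. The group $\pi$ acts on $L$. Fix a default label for each edge of $K$. Then $L$ has invariant amalgamation: amalgamate the $K$-structures disjointly, direct the new arrows from the first structure to the second, and use default labels.

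The projection $q:\hat L\to K$ has a semi-simplicial section $s$, given by discrete partitions, increasing arrows and default labels. For $w\in\hat L_k$, consider two copies of $\{0,\dots,k\}$. Put $w$ on the first and $sq(w)$ on the second. Keep their blocks distinct, pull back the $K$-structure from the blocks of $w$, and join the first copy to the second by arrows with default labels. This commutes with faces, and so gives a homotopy from the identity to $sq$. Thus $q$ is an equivalence, and likewise so is $\hat L^*\to K^*$. By Proposition \ref{prop:tree}, $\calT(L)$ is a $\pi$-tree class.

Using the labels $(1,e)$, each simplex of $W$ determines an $L$-structure. This lifts $W\to K$ to $\hat L$. Each label contributes one circle to $\hat L^2$, namely $\{0,1\}^\bullet$ with its two vertices identified. So the map $\bigvee_\pi W^{(1)}\to\hat L^2$ from the wedge of $1$-skeleta is an equivalence.

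\heading{The system.}
Let $P$ consist of the faces $\sigma$ of $Z$, including the empty face, and one further element $\theta$ lying above the empty face only. Put
\[L_\sigma(A)=\Inj(A,\sigma),\qquad L_\theta(A)=\Theta\times\Inj(A,\{0,1,2\}).\]
These classes have invariant amalgamation, by taking unions inside a simplex. They map compatibly to $L$. So the classes $J_p=\calT(L_p)$ and $J_\top=\calT(L)$ form a system.

The space $\hat L_\sigma/\hat L_\sigma^2$ is naturally equivalent to $\sigma/\sigma^{(1)}$, and $\hat L_\theta/\hat L_\theta^2$ to $\bigvee_\Theta\Delta^2/\partial\Delta^2$. These latter spaces are subcomplexes which cover $W/W^{(1)}$ and are closed under intersection, and their homotopy colimit over $P$ is $W/W^{(1)}$. Since $|P|$ is contractible, Proposition \ref{prop:tree} and Lemma \ref{lem:I}(1) give the first of the equivalences
\begin{align*}
I_P(J)&\simeq\hat L/\hat L^2\cup\bigl(\pi\times\Cone(W/W^{(1)})\bigr)\\
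&\simeq\hat L\cup(\pi\times\Cone\,W)\simeq K\cup(\pi\times\Cone\,W).
\end{align*}
The second holds because $\hat L^2\cup(\pi\times\Cone\,W^{(1)})$ is contractible. These equivalences are equivariant, and they hold compatibly for ultrapowers. Finally,
\[K\cup(\pi\times\Cone\,Z)\to K^*\cup(\pi\times\Cone\,W^*)\]
is a homology equivalence of simply connected spaces. So the system is tame, and $I_P(J)\simeq K\cup_\alpha(\pi\times D^{n+1})$. Apply Proposition \ref{prop:system}.
\end{proof}

\begin{cor}\label{cor:rational}
Let $X$ be a finite connected complex with fundamental group $\pi$ and universal cover $\tilde X$. There are a tame $\pi$-tree class $K$ and a $\pi$-map $\tilde X\to K$ which is a rational homology equivalence.
\end{cor}
\begin{proof}
By Proposition \ref{prop:cell} and induction on the cells of dimension at least three, we may assume that $\dim X\le2$. Let $\chi$ be the Euler characteristic of $X$. The cellular chain complex gives $H_2(\tilde X;\Q)\oplus\Q\cong(\Q\pi)^\chi$, and in particular $\chi\ge1$. Let $\Delta$ be the graph with two fixed vertices joined by $\chi$ free $\pi$-orbits of edges. Then $H_1(\Delta;\Q)\cong H_2(\tilde X;\Q)$ as $\Q\pi$-modules.

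Let $L(A)$ be the set of colorings of $A$ by the two vertices, with an edge of $\Delta$ assigned to each unordered pair of differently colored elements. Assigning a default edge to all new pairs gives invariant amalgamation for $L$, and a cone operator on $\hat L$. Up to equivalence, $\hat L^2$ is $\Delta$ with a copy of $B\Z/2$ attached at each vertex. So $K=\calT(L)$ is equivalent to the suspension of this space. As $K$ is finite in each degree, it is a tame $\pi$-tree class. Its reduced rational homology is $H_1(\Delta;\Q)$, in degree two.

By Maschke's theorem and clearing denominators, there is a $\Z\pi$-linear map from the cellular chains $C_2(\tilde X)$ to $H_2(K)=\pi_2(K)$ whose restriction to $H_2(\tilde X)$ is a rational isomorphism. Send the $1$-skeleton of $\tilde X$ to the vertex of $K$, and map the $2$-cells equivariantly according to this homomorphism.
\end{proof}

\section{Finite complexes as classifying spaces}\label{sec:main}

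\begin{thm}\label{thm:real}
Let $X$ be a finite connected complex with finite fundamental group. Let $X'\to X$ be a map whose homotopy fiber is connected and has finite homotopy groups. Then $X'\simeq|\Mod(T)|$ for a countable complete theory $T$.
\end{thm}
\begin{proof}
Let $\pi=\pi_1(X)$, and take $K$ from Corollary \ref{cor:rational}. The symmetric class
\[\bar K(A)=(K(A)\times\pi^A)/\pi\]
is a model of $K_{h\pi}$ with one vertex, and $\bar K\to\bar K^*$ is an equivalence. Once a base point is chosen, a $\bar K$-structure is a $K$-structure with a function to $\pi$ taking the base point to $1$. So $\bar K$ has invariant amalgamation.

\heading{Removing the torsion.}
By Fact \ref{fact:serre}, the composite $X'\to X\to\bar K$ has connected homotopy fiber with finite homotopy groups. Replace it by a minimal fibration $E\to\bar K$, so that $E\simeq X'$. By Fact \ref{fact:minimal}, $E$ has one vertex and each map $E_n\to\bar K_n$ has finite fibers. Hence $E$ is the pullback of $E^*\to\bar K^*$ along $\bar K\to\bar K^*$. The map $E^*\to\bar K^*$ is a Kan fibration by \L o\'s's theorem. Therefore $E\to E^*$ is an equivalence.

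Consider the class of linearly ordered $\bar K$-structures in which the type of each increasing tuple is given a lift to $E$, compatibly with faces. It has a unique one-point structure, and degenerate simplices give an infinite structure. To see that it is a J\'onsson class, take an equivariant span $N_1\supseteq B\subseteq N_2$ with fixed point $r$. Amalgamate the $\bar K$-structures disjointly and invariantly. For $x\in N_1\setminus B$ and $y\in N_2\setminus B$, put $x<y$ unless $y<b<x$ for some $b\in B$. The increasing tuples contained in neither $N_i$ come in pairs $\tau$, $\tau\cup\{r\}$ with $r\notin\tau$. By induction on length, all faces of $\tau\cup\{r\}$ other than $\tau$ are already lifted, and filling this horn lifts the pair. If we fix in advance a filler for each horn lifting problem of $E\to\bar K$, the result is invariant.

Let $M$ be saturated for this class, and let $G=\Aut(M)$. The increasing tuples of $M$ form a contractible semi-simplicial set whose quotient by $G$ is $E$.

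\heading{The theory.}
The homotopy groups of $E$ are countable, so there is a countable simplicial subset $E'\subseteq E$ whose inclusion is an equivalence. Let $R_0$ be the disjoint union of $G$, $M$ and the sets $E_n$, with a predicate for each. Equip it with the group law, the action, the order, the simplicial operators, the type maps on increasing tuples, the relation $g\in\Gen_{\{a\}}$, and constants for the simplices of $E'$. Then add Skolem functions. The complete theory $T_0$ of $R_0$ is countable, and the Skolem hull of the empty set is an initial object of $\Mod(T_0)$.

Every $R\models T_0$ embeds elementarily in an ultrapower of $R_0$, by Frayne's theorem. A bounding chain, or a simplicial null-homotopy of a triangulated sphere, is finite data. So if one exists in the ultrapower, one exists in $R$. This has two consequences. First, $E(R)\to E^*$ is injective on homotopy groups, and hence $E'\to E(R)$ is an equivalence. Second, by Theorem \ref{thm:acyclic}(1), the stabilizer in $G(R)$ of every nonempty finite tuple from $M(R)$ is acyclic. So Fact \ref{fact:borel} applies to the increasing tuples of $M(R)$. Using their homotopy orbits as a model of $BG(R)$, we get natural maps
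\begin{equation}\label{eq:acyclic}
BG(R)\to E(R).
\end{equation}
These are isomorphisms on homology with all local coefficients. On $\pi_1$ they are onto, with kernel generated by the point stabilizers $G(R)_a$.

Let $T$ be $T_0$ with a new sort for a right torsor under $G$. Naming a point of the torsor identifies it with $G$. It follows that $T$ is complete. It also follows that an elementary embedding of models of $T$ is an elementary embedding of models of $T_0$ together with any equivariant map of torsors. Thus $\Mod(T)$ is equivalent to the Grothendieck construction of the functor $R\mapsto G(R)$, with groups regarded as categories. We may restrict to countable models. By Thomason's theorem \cite{Tho}, the classifying space of a Grothendieck construction is the homotopy colimit of the classifying spaces. So \eqref{eq:acyclic} induces a map
\[\Phi:|\Mod(T)|\simeq\hocolim_RBG(R)\longrightarrow\hocolim_RE(R).\]
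Its target is equivalent to $E'\times|\Mod(T_0)|\simeq X'$. The map $\Phi$ is an isomorphism on homology with all local coefficients. By van Kampen's theorem it is onto on $\pi_1$, with kernel normally generated by the images of the groups $G(R)_a$. By Whitehead's theorem, it remains to show that these images are trivial.

\heading{The fundamental group.}
Fix $R$ and $a\in M(R)$. By Theorem \ref{thm:acyclic}(2), Ramsey's theorem and compactness, some elementary extension $R'$ of $R$ contains $x,y\in G(R')_a$ of the same type with $x^{-1}y\in\Gen_{\{a\}}$. We may assume that $R'$ is countable and has an automorphism $\sigma$ with $\sigma(x)=y$.

The model of $T$ given by $R'$ and the trivial torsor has automorphism group $G(R')\rtimes\Aut(R')$. The element $\sigma$ fixes pointwise an elementary submodel, namely the initial model of $T_0$ with its trivial torsor. So $\sigma$ is trivial in $\pi_1(|\Mod(T)|)$. Since $y=\sigma x\sigma^{-1}$, so is $x^{-1}y$. By Theorem \ref{thm:acyclic}(2), which transfers to $R'$, the conjugates of $x^{-1}y$ in $G(R')_a$ generate that group. Hence $G(R')_a$ has trivial image, and so does $G(R)_a$.
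\end{proof}

The following obstruction is a consequence of work of Newelski \cite{New}. We include a short proof, using the standard properties of Lascar strong types from \cite{Zie}.

\begin{fact}\label{fact:countable}
The Lascar group of a complete theory is finite or uncountable.
\end{fact}
\begin{proof}
Let $b$ enumerate a small submodel of a monster model $\mathbb U$. The Lascar strong types extending $\operatorname{tp}(b)$ form a torsor under $\Gal_L(T)$. Suppose that there are countably many, with representatives $b_i$. Each global type extending $\operatorname{tp}(b)$ determines one of them, equivariantly. Let $\Sigma$ be a minimal nonempty closed $\Aut(\mathbb U)$-invariant set of such global types. It is covered by the countably many closed conditions $d(x,b_i)\le k$, where $d$ is the Lascar distance. By Baire's theorem one of these has interior in $\Sigma$. By minimality and compactness, finitely many of its translates cover $\Sigma$. So $\Sigma$ determines a finite nonempty invariant set of Lascar strong types, which must be the whole torsor.
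\end{proof}

\begin{thm}\label{thm:main}
A finite CW complex is homotopy equivalent to $|\Mod(T)|$ for some complete first-order theory $T$ if and only if it is connected and has finite fundamental group. In that case $T$ can be taken countable.
\end{thm}
\begin{proof}
For complete $T$, the space $|\Mod(T)|$ is connected with fundamental group $\Gal_L(T)$ \cite{CCY}. A finite complex has countable fundamental group, so necessity follows from Fact \ref{fact:countable}. Sufficiency is Theorem \ref{thm:real} with $X'=X$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{eg}[Manifolds]
The sphere $S^n$ is the classifying space of a complete theory exactly when $n\ge2$. The projective plane gives a theory whose Lascar group $\Z/2$ acts nontrivially on $\pi_2=\Z$. The lens spaces $L(5,1)$ and $L(5,2)$ give two theories whose classifying spaces have the same homotopy and homology groups but are not equivalent.
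\end{eg}

\begin{eg}[Finite homotopy groups]\label{eg:finite}
Take $X$ to be a point in Theorem \ref{thm:real}. Then every connected space with finite homotopy groups is realized, even if infinitely many of them are nonzero.
\end{eg}

\begin{cor}\label{cor:types}
Let $n\ge1$. A connected $n$-type with finitely generated homotopy groups is the $n$-type of $|\Mod(T)|$ for some complete $T$ if and only if its fundamental group is finite.
\end{cor}
\begin{proof}
Necessity is Fact \ref{fact:countable}. If $\pi_1$ is finite, then $\Z\pi_1$ is noetherian and the universal cover has finitely generated homology groups. So the $n$-type has a CW model with finite skeleta \cite{Wall}. Apply Theorem \ref{thm:main} to its $(n+1)$-skeleton.
\end{proof}

The groups in the proof also give a version of the Kan--Thurston theorem for bounded cohomology.

\begin{cor}\label{cor:bounded}
Let $X$ be a finite connected complex with finite fundamental group. There are a countable group $\Gamma$ and a homology equivalence $B\Gamma\to X$ such that the comparison map
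\[H^*_b(\Gamma;\mathbb R)\to H^*(\Gamma;\mathbb R)\cong H^*(X;\mathbb R)\]
is an isomorphism.
\end{cor}
\begin{proof}
Let $\Gamma=G(R)$ for a countable $R\models T_0$. By \eqref{eq:acyclic}, both $B\Gamma\to X$ and $B\Gamma\to B\Gamma^*$ are homology equivalences. Choose a quasi-isomorphism from a finitely generated free complex to the bar complex of $\Gamma$. Let $C$ be its mapping cone, with the $\ell^1$-norm.

In each degree, the cycles of $C$ of norm at most $k$ bound chains of uniformly bounded norm. Otherwise an ultraproduct of such cycles would fail to bound in the corresponding mapping cone for $\Gamma^*$, which is acyclic. So a contraction of $C$, built on basis elements by induction on degree, can be chosen bounded in each degree. Hence the complex of bounded real cochains on $C$ is exact, which is the assertion. The group, the map and the contraction are countable data subject to arithmetic conditions, so GCH can be removed as in Section \ref{sec:set}.
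\end{proof}

\end{document}
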